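\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\step}[1]{\smallskip\textit{#1}}

\title{Sharp spectral asymptotics in bent and twisted nanowire heterostructures}
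\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet spectrum of a thin bent and twisted tube filled with periodically arranged fibers is studied. First, an effective Sturm--Liouville problem is derived for measurable coefficients, Lipschitz cross sections, bounded curvature and torsion, and any ratio between the period and the thickness. If these two parameters are comparable and the geometric data have bounded variation, the error is of first order, which is optimal. This settles, in a corrected form, a conjecture of Kreisbeck and Mascarenhas on twisted wires. Second, the correction is shown to be necessary: the exact ground state energy of the cross section has to take the place of the homogenized one. For a circular cross section the uncorrected formula fails for every non-constant coefficient, even without torsion, and in general no expansion in powers of the period can repair it.

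\vspace{8pt}
\noindent\textsc{Keywords:} spectral analysis, dimension reduction, homogenization, boundary layers, quantum waveguides.

\vspace{8pt}
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of an electron in a nanowire depend both on the shape of the wire and on the arrangement of the materials inside it. In the effective-mass approximation they are the eigenvalues of
\begin{align}\label{EVP}
-\diverg(A\nabla u)=\lambda u\quad\text{in }\Omega_\delta,\qquad u=0\quad\text{on }\partial\Omega_\delta,
\end{align}
where $\Omega_\delta$ is a bent and twisted tube of length $l$ with cross section $\delta\omega$. The limit $\delta\to0$ is well understood for constant $A$ \cite{DE,BMT,KS}, and coefficients oscillating along the axis are treated in \cite{FMP}. Here the wire consists of fibers. This means that $A=a(x/\eps)$, where $a$ is a periodic scalar function and $x\in\omega$ is the rescaled transversal variable. We denote the eigenvalues by $\lambda^{(j)}_{\eps,\delta}$, $j=0,1,\dots$

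This model is due to Kreisbeck and Mascarenhas \cite{KM}, whose arXiv version we quote throughout. For $\delta=\eps$ they obtain formally
\begin{align}\label{KMformula}
\lambda^{(j)}_{\eps,\eps}=\frac{\mu_H}{\eps^2}+\eta_P^{(j)}+O(\eps).
\end{align}
Here $\mu_H$ is the first eigenvalue of the homogenized cross section, and the $\eta_P^{(j)}$ are the eigenvalues of an explicit Sturm--Liouville problem. Their main result, \cite[Theorem~3.6]{KM}, asserts \eqref{KMformula} with remainder $o(1)$ for untwisted wires with Lipschitz curvature and Lipschitz cell correctors. The twisted case is conjectured in \cite[Section~3.3]{KM}. We know of no later work on this conjecture.

Let $\mu_\eps$ be the first Dirichlet eigenvalue of $-\diverg(a(x/\eps)\nabla\,\cdot)$ in $\omega$. We prove that, with or without torsion,
\begin{align}\label{newformula}
\lambda^{(j)}_{\eps,\eps}=\frac{\mu_\eps}{\eps^2}+\eta^{(j)}+O(\eps),
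\end{align}
where the $\eta^{(j)}$ agree with the $\eta_P^{(j)}$ up to one additive constant. The coefficient need only be measurable and $\omega$ need only be Lipschitz. The optimal remainder $O(\eps)$ holds for curvature and torsion of bounded variation, and $o(1)$ holds if they are merely bounded. In particular, the spectral gaps and the eigenfunctions behave as predicted in \cite{KM}. Formula \eqref{newformula} is a special case of Theorem~\ref{thm:main}, which covers all ratios $\eps/\delta$. For $\eps\lesssim\delta$ it gives norm-resolvent convergence with the same rate, while for $\eps\gg\delta$ the eigenmodes can localize (Corollary~\ref{cor:loc}).

One cannot replace $\mu_\eps$ by $\mu_H$ in \eqref{newformula}. If $\omega$ is a disc and $a$ is not constant, then $\lambda^{(j)}_{\eps,\eps}-\mu_H/\eps^2\ge c/\eps$ by Theorem~\ref{thm:layer}. Hence \cite[Theorem~3.6]{KM} and the conjecture are false as stated. Adding further powers of $\eps$ does not help in general, even for a disc and an analytic coefficient (Theorem~\ref{thm:noexp}).

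The discrepancy comes from a boundary layer. Its first-order effect on eigenvalues was found by Santosa and Vogelius \cite{SV} and analyzed in \cite{MV,Prange,Zhuge}. For smooth coefficients and smooth strictly convex domains, $(\mu_\eps-\mu_H)/\eps$ is known to converge \cite{Prange,Zhuge}. The boundary layer tail is known to be the sum of a cell average and a non-negative energy, see \cite{MV} and the recent paper \cite{Moskow}. We use an integrated version of this splitting for measurable coefficients and deduce strict positivity from it.

The proof of \eqref{newformula} has two independent parts. The first is a dimension reduction that is uniform over all coefficients with given bounds. We compare resolvents through quadratic forms, in the spirit of \cite{FS}, and we take from Krej\v{c}i\v{r}\'{\i}k and \v{S}ediv\'akov\'a \cite{KS} the idea of smoothing the geometry by Steklov means. For $a\equiv1$, the estimate of \cite{KS} is of first order for Lipschitz data and gives a fractional power of $\delta$ if the curvature jumps. Ours stays of first order, although unlike \cite{KS} we consider only wires of finite length. The second part is the homogenization of finitely many integrals of the cross-sectional ground state. It uses the standard tools of flux correctors, boundary cut-offs and duality \cite{JKO,Shen}. In Lipschitz domains, the estimates of Kenig, Lin and Shen \cite{KLS} contain a factor $|\log\eps|^{1/2+\sigma}$, $\sigma>0$. We avoid this loss for the ground state by exploiting a cancellation.

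Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:reduction} contains the dimension reduction. In Section~\ref{sec:fibers} we analyze the oscillating cross section and prove the main result, and Section~\ref{sec:layer} is devoted to the boundary layer. A regularity lemma and the comparison with the coefficients of \cite{KM} are left to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $\omega\subset\R^2$ is a bounded connected Lipschitz domain, $I=(0,l)$ and $Q_l=I\times\omega$. A prime denotes $\partial_s$, and $\nabla$ acts on $x\in\omega$. We write $\|\cdot\|$ for $L^2$-norms, sum over repeated indices, and set $Rx=(x_2,-x_1)$. Eigenvalues are counted increasingly from $j=0$, with multiplicity.

Periodic means $\mathbb Z^2$-periodic. For periodic $g$, we write $\av g$ for its mean and put $g^\eps=g(\cdot/\eps)$. The class $L^{p+}$ consists of the periodic functions that are locally in $L^{q}$ for some $q>p$.

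\subsection{The waveguide and the rescaled energy}
Let $r\in W^{2,\infty}(I;\R^3)$ be parametrized by arc length, and let $(r',\mathbf m_1,\mathbf m_2)$ be a Lipschitz, positively oriented orthonormal frame. The curvature vector $\xi=(r''\cdot\mathbf m_1,r''\cdot\mathbf m_2)$ and the torsion $\tau=\mathbf m_1'\cdot\mathbf m_2$ are bounded functions. The tube $\Omega_\delta$ is the image of $Q_l$ under $(s,x)\mapsto r(s)+\delta x_i\mathbf m_i(s)$, which is assumed to be injective. For a coefficient $a=a(x)$, this change of variables turns \eqref{EVP} into the eigenvalue problem for
\begin{align}\label{energy}
\int_{Q_l}\frac a\beta\,|v'+\tau Rx\cdot\nabla v|^2+\frac{a\beta}{\delta^2}|\nabla v|^2,\qquad v\in H_0^1(Q_l),\qquad \beta=1-\delta\,\xi\cdot x,
\end{align}
relative to $\int_{Q_l}\beta v^2$; see \cite[Section~2.3]{KM}. Let $\Acal$ be the corresponding self-adjoint operator, carried to $L^2(Q_l)$ by $v\mapsto\beta^{1/2}v$.

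We extend $\xi$ and $\tau$ by zero and measure their regularity by
\begin{align*}
\rho=\rho(\delta)=\delta+\sup_{|t|\le\delta}\Bigl(\|\xi(\cdot+t)-\xi\|_{L^2(\R)}^2+\|\tau(\cdot+t)-\tau\|_{L^1(\R)}\Bigr).
\end{align*}
One always has $\rho(\delta)\to0$ as $\delta\to0$. Moreover, $\rho(\delta)=O(\delta)$ if $\tau\in BV$ and $\xi$ is in $BV$ or in $C^{1/2}$. The Steklov means $\xi_\delta=\delta^{-1}\int_0^\delta\xi(\cdot+t)\,dt$ and $\tau_\delta$ are bounded and satisfy
\begin{align}\label{steklov}
\|\xi_\delta-\xi\|^2+\|\tau_\delta-\tau\|^2+\delta^2\|\xi_\delta'\|^2+\delta^2\|\tau_\delta'\|^2+\delta\|\tau_\delta'\|_{L^1}\le C\rho .
\end{align}

\subsection{The cross section problem}\label{subsec:cross}
Let $a$ be measurable on $\omega$ with $\Lambda^{-1}\le a\le\Lambda$. Let $(\mu,w)$ be the first Dirichlet eigenpair of $-\diverg(a\nabla\,\cdot)$, with $w>0$ and $\|w\|=1$, and put
\begin{align*}
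G(u,v)=\int_\omega a\nabla u\cdot\nabla v-\mu uv,\qquad \ell_k(u)=\int_\omega a\,(\partial_kw)\,u .
\end{align*}
With constants depending only on $\omega$ and $\Lambda$, we have $\|w\|_{H^1}+\|w\|_{L^\infty}\le C$ and
\begin{align}\label{gap}
G(z,z)\ge c\|z\|_{H^1}^2\qquad\text{for }z\in H_0^1(\omega),\ z\perp w .
\end{align}
Indeed, the symmetric matrix fields with these bounds form a compact set for $G$-convergence, and the eigenvalues are continuous on this set \cite[Chapters~5 and~11]{JKO}. The first eigenvalue is always simple, so the first gap is bounded below.

Define $\hat w_k\in H_0^1(\omega)$, $\hat w_k\perp w$, by $G(\hat w_k,z)=-\ell_k(z)$ for all $z\perp w$. The cross section will enter only through $\mu$ and the uniformly bounded quantities
\begin{equation}\label{moments}
\begin{gathered}
m_0=\int_\omega aw^2,\qquad m_1=\int_\omega aw\,Rx\cdot\nabla w,\qquad m_2=\int_\omega a(Rx\cdot\nabla w)^2,\\
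b_k=\ell_k(w),\qquad B_{kl}=G(\hat w_k,\hat w_l),\qquad \bar x=\int_\omega xw^2 .
\end{gathered}
\end{equation}

\subsection{Cell problems and oscillating integrals}\label{subsec:cell}
Now let $a$ be periodic, with the same bounds. For $\mathbf g\in L^{2+}$, the periodic solution $\chi$ of $\diverg(a\nabla\chi-\mathbf g)=0$ has $\nabla\chi\in L^{2+}$ by Meyers' theorem \cite{Meyers}. Since the dimension is two, it follows that
\begin{align}\label{helmholtz}
\mathbf g=a\nabla\chi+\mathbf c+R\nabla\varsigma,\qquad \mathbf c\in\R^2,\quad \chi,\varsigma\text{ periodic and continuous},\quad\nabla\chi,\nabla\varsigma\in L^{2+}.
\end{align}
In particular, the correctors $\phi_k$, defined by $\av{\phi_k}=0$ and $\diverg(a\Phi_k)=0$ with $\Phi_k=e_k+\nabla\phi_k$, are continuous, and
\begin{align*}
a\Phi_k=Qe_k+R\nabla\sigma_k,\qquad Q_{kl}=\av{a\Phi_k\cdot\Phi_l},
\end{align*}
with continuous periodic $\sigma_k$. We write $\Phi_{ki}=\Phi_k\cdot e_i$ and $\bar a=\av a$. By $(\mu_H,w_H)$ we denote the first normalized Dirichlet eigenpair of $-\diverg(Q\nabla\,\cdot)$ in $\omega$, with $w_H>0$.

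The bounded matrix fields $N_k=a\phi_k\mathbb I-\sigma_kR$ satisfy the known identity
\begin{align}\label{cubic}
\av{N_ke_m\cdot\Phi_l}\,n_kn_mn_l=0\qquad\text{for all }n\in\R^2 .
\end{align}
To check it, let the subscript $n$ denote contraction with $n$. Then
\begin{align*}
\av{\sigma_nRn\cdot\Phi_n}=\av{\sigma_nRn\cdot\nabla\phi_n}=\av{\phi_n\,n\cdot R\nabla\sigma_n}=\av{a\phi_n\,n\cdot\Phi_n}.
\end{align*}

\begin{lemma}\label{lem:osc}
Let $f$ have compact support in $\R^2$ and the regularity required by the right-hand sides.
\begin{itemize}
\item[(a)] If $g\in L^{2+}$, then $\int_S|g^\eps f|^2\le C\int_S(f^2+\eps^2|\nabla f|^2)$ on every square $S$ of side $\eps$.
\item[(b)] If $g\in L^{2+}$, then $|\int(g^\eps-\av g)f|\le C\eps\|\nabla f\|_{L^1}$.
\item[(c)] If $g\in L^{1+}$, then $|\int(g^\eps-\av g)f|\le C\eps^2\|\nabla^2f\|_{L^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the inequalities of H\"older and Sobolev. For the other two, write $g-\av g=\Delta\tilde g$ with $\tilde g$ periodic. By $L^p$-regularity, $\nabla\tilde g$ is bounded in case (b) and $\tilde g$ is bounded in case (c). Integrate by parts once or twice.
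\end{proof}

\section{Waveguides with an arbitrary inhomogeneous cross section}\label{sec:reduction}

In this section $a$ is as in Section~\ref{subsec:cross}, and no periodicity is assumed. All constants depend only on $\omega$, $\Lambda$, $l$, $\|\xi\|_\infty$ and $\|\tau\|_\infty$. Set $h=b\cdot\xi$ and $h_0=\essinf_I h$, and let $\Hcal$ be the operator in $L^2(I)$ with the form
\begin{align}\label{formH}
\int_I m_0|\varphi'|^2+2m_1\tau\varphi\varphi'+\Bigl(m_2\tau^2-B\xi\cdot\xi+h\,\bar x\cdot\xi+\frac h\delta\Bigr)\varphi^2,\qquad\varphi\in H_0^1(I).
\end{align}
We compare $\Acal_*=\Acal-\mu/\delta^2-h_0/\delta$ with $\Hcal_*=\Hcal-h_0/\delta$ by means of the isometry $J\varphi=w\varphi$. The eigenvalues of these two operators are denoted by $\lambda_*^{(j)}$ and $\zeta_*^{(j)}$.

\begin{theorem}\label{thm:reduction}
There are $\rho_0,E_0,C>0$ such that, if $\rho(\delta)\le\rho_0$ and $E_0\le E\le1/\delta$, then $\Acal_*+E$ and $\Hcal_*+E$ are positive definite and
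\begin{align}\label{resolvent}
\bigl\|(\Acal_*+E)^{-1}-J(\Hcal_*+E)^{-1}J^*\bigr\|\le C\rho/E .
\end{align}
Moreover, $|\lambda_*^{(j)}-\zeta_*^{(j)}|\le C\rho\,(1+|\zeta_*^{(j)}|)$ for $0\le j\le\delta^{-1/2}$.
\end{theorem}

\begin{proof}
Put $V=(h-h_0)/\delta$, so that $0\le V\le C/\delta$. Let $\mathfrak b$ be the bilinear form of $\Hcal_*+E$, and let $\Bcal$ be the bilinear form of $\Acal_*+E$ in the variable $v$ of \eqref{energy}. We decompose $u,v\in H_0^1(Q_l)$ as $u=w\varphi+y$ and $v=w\psi+z$, where $y(s,\cdot)$ and $z(s,\cdot)$ are orthogonal to $w$. We use the norm
\begin{align*}
\en v^2=\int_I|\psi'|^2+(V+E)\psi^2+\int_{Q_l}|z'|^2+\delta^{-2}|\nabla z|^2 .
\end{align*}
Note that $\|z\|+\|\nabla z\|\le C\delta\en v$.

\step{Step 1: Structure of the form.} With $\Theta_\varphi=w\varphi'+\tau\varphi\,Rx\cdot\nabla w$, we claim that
\begin{equation}\label{structure}
\begin{aligned}
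\Bcal(u,v)={}&\mathfrak b(\varphi,\psi)+\int_{Q_l}a\bigl(\Theta_\varphi z'+\Theta_\psi y'+y'z'\bigr)\\
&+\delta^{-2}\int_IG\bigl(y-\delta\varphi\,\xi\cdot\hat w,\ z-\delta\psi\,\xi\cdot\hat w\bigr)+O(\delta)\en u\,\en v .
\end{aligned}
\end{equation}
In this step, $\simeq$ denotes equality up to terms whose integral over $I$ is $O(\delta)\en u\,\en v$.

The longitudinal part of $\Bcal$ is $\simeq\int_\omega a(\Theta_\varphi+y')(\Theta_\psi+z')$, and
\begin{align*}
\int_\omega a\Theta_\varphi\Theta_\psi=m_0\varphi'\psi'+m_1\tau(\varphi\psi)'+m_2\tau^2\varphi\psi .
\end{align*}
For $f\in H_0^1(\omega)$, the equation $G(w,x_kf)=0$ reads $\int_\omega x_k(a\nabla w\cdot\nabla f-\mu wf)=-\ell_k(f)$. Therefore the transversal part is
\begin{align*}
\delta^{-2}\int_\omega\beta(a\nabla u\cdot\nabla v-\mu uv)
&\simeq\delta^{-2}G(y,z)+\delta^{-1}h\varphi\psi+\delta^{-1}\xi_k\ell_k(\varphi z+\psi y)\\
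&=\delta^{-2}G(y-\delta\varphi\,\xi\cdot\hat w,\,z-\delta\psi\,\xi\cdot\hat w)+(h/\delta-B\xi\cdot\xi)\varphi\psi .
\end{align*}
Finally, $|E-h_0/\delta|\le C/\delta$ and $h_0=h-\delta V$, so
\begin{align*}
(E-h_0/\delta)\int_\omega\beta uv\simeq(E-h_0/\delta)(1-\delta\bar x\cdot\xi)\varphi\psi\simeq(E-h_0/\delta+h\,\bar x\cdot\xi)\varphi\psi .
\end{align*}
Adding the three parts gives \eqref{structure}.

We have $\int_{Q_l}a(\Theta_\psi+z')^2\ge c(\|\psi'\|^2+\|z'\|^2)-C\|\psi\|^2$. By \eqref{gap}, for $u=v$ the $G$-term in \eqref{structure} is at least $c\delta^{-2}\|\nabla z\|^2-C\|\psi\|^2$. Hence, for large $E_0$ and small $\rho_0$,
\begin{align}\label{coercive}
\Bcal(v,v)\ge c\en v^2,\qquad\mathfrak b(\psi,\psi)\ge c\en{w\psi}^2 .
\end{align}

\step{Step 2: An approximate solution.} Let $f\in L^2(Q_l)$ with $\|f\|=1$, and let $\varphi=(\Hcal_*+E)^{-1}J^*f$. By \eqref{coercive},
\begin{align*}
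\|\varphi\|\le C/E,\qquad\|\varphi'\|^2+\|\varphi\|_\infty^2+\int_IV\varphi^2\le C/E .
\end{align*}
Put $P=\varphi'+(m_1/m_0)\tau\varphi$. The equation for $\varphi$ says that $m_0P'-V\varphi$ is bounded in $L^2(I)$. Since $V\le C/\delta$ and $\delta E\le1$, this yields
\begin{align*}
\|P'\|^2\le C/(\delta E),\qquad\int_I|P'\varphi|\le C/E .
\end{align*}
With $\tilde w=Rx\cdot\nabla w-(m_1/m_0)w$ we split
\begin{align*}
\Theta_\varphi=\Theta_1+\Theta_2,\qquad\Theta_1=wP+\tau_\delta\varphi\tilde w,\qquad\Theta_2=(\tau-\tau_\delta)\varphi\tilde w .
\end{align*}
Our approximate solution is $u=w\varphi+y$ with $y=\delta\varphi\,\xi_\delta\cdot\hat w$. By \eqref{steklov}, we have $\en u\le CE^{-1/2}$, $\|y\|\le C\delta/E$, and
\begin{align}\label{small}
\delta\|\Theta_1'\|+\|\Theta_2\|+\|y'\|+\delta^{-1}\|\nabla(y-\delta\varphi\,\xi\cdot\hat w)\|\le C(\rho/E)^{1/2}.
\end{align}

\step{Step 3: Residual and energy.} Let $F(v)=\int_{Q_l}\beta^{1/2}fv$. Then $F(v)=\mathfrak b(\varphi,\psi)+O(\delta\|v\|+\|z\|)$. Because $a$ does not depend on $s$, we have $\int a\Theta_1z'=-\int a\Theta_1'z$. Thus \eqref{structure}, \eqref{small} and $\delta\le(\rho/E)^{1/2}$ give
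\begin{align}\label{residual3d}
|F(v)-\Bcal(u,v)|\le C(\rho/E)^{1/2}\en v\qquad\text{for all }v\in H_0^1(Q_l).
\end{align}
For $v=u$ we can do better. The $L^1$-bound in \eqref{steklov} shows that
\begin{align*}
\Bigl|\int_{Q_l}a\Theta_\varphi y'\Bigr|\le C\delta\int_I\bigl(|P'|+|\varphi'|+|\tau_\delta'\varphi|\bigr)|\varphi|+C\|\Theta_2\|\,\|y'\|\le C\rho/E .
\end{align*}
Consequently, both $\Bcal(u,u)$ and $F(u)$ are equal to $\mathfrak b(\varphi,\varphi)+O(\rho/E)$.

\step{Step 4: Conclusion.} Let $u_*$ solve $\Bcal(u_*,\cdot)=F$. By \eqref{coercive} and \eqref{residual3d}, $\Bcal(u_*-u,u_*-u)\le C\rho/E$. Hence
\begin{align*}
\bigl(f,(\Acal_*+E)^{-1}f\bigr)=\Bcal(u_*,u_*)=2F(u)-\Bcal(u,u)+\Bcal(u_*-u,u_*-u)=\mathfrak b(\varphi,\varphi)+O(\rho/E).
\end{align*}
Since $\mathfrak b(\varphi,\varphi)=(f,J(\Hcal_*+E)^{-1}J^*f)$ and both operators are self-adjoint, \eqref{resolvent} follows.

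By the min-max principle, $|(\lambda_*^{(j)}+E)^{-1}-(\zeta_*^{(j)}+E)^{-1}|\le C\rho/E$. If $j\le\delta^{-1/2}$, then $|\zeta_*^{(j)}|\le C/\delta$, so the choice $E=\min\{E_0+|\zeta_*^{(j)}|,1/\delta\}$ satisfies $\zeta_*^{(j)}+E\le CE$. For small $\rho_0$ we conclude that $|\lambda_*^{(j)}-\zeta_*^{(j)}|\le C\rho E$.
\end{proof}

\section{Waveguides with periodic fibers}\label{sec:fibers}

From now on the coefficient is $a^\eps$, with $a$ as in Section~\ref{subsec:cell}. Its first eigenpair in $\omega$ is denoted by $(\mu_\eps,w_\eps)$. Constants may depend on $a$, but not on the small parameters $\eps$ and $\delta$.

\subsection{Asymptotic analysis of the cross section}

\subsubsection{Estimates near the boundary}
Let $d=\operatorname{dist}(\cdot,\partial\omega)$. We call a function $p\in H^2_{\rm loc}(\omega)$, which may depend on $\eps$, \emph{admissible} if
\begin{align*}
\int_{\{d<t\}}p^2\le Ct\quad\text{for all }t>0,\qquad\int_{\{d>\eps\}}|\nabla p|^2+d^2|\nabla^2p|^2\le C/\eps .
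\end{align*}
Admissibility is preserved under multiplication by a fixed $\psi\in C^\infty(\R^2)$. The following lemma is proved in Appendix~\ref{app:reg}.

\begin{lemma}\label{lem:reg}
The components of $\nabla w_H$ are admissible. So are those of $\nabla U$, if $U\in H_0^1(\omega)$ solves $-\diverg(Q\nabla U)=F-\diverg(\Psi\nabla w_H)$ with a fixed $\Psi\in C^\infty(\R^2;\R^{2\times2})$ and $\|F\|+\eps^{1/2}\|\nabla F\|\le C$.
\end{lemma}

Choose a smooth cut-off $0\le\theta\le1$ with $\theta=0$ on $\{d\le\eps\}$, $\theta=1$ on $\{d\ge2\eps\}$ and $|\nabla^k\theta|\le C\eps^{-k}$ for $k=1,2$. Write $\check p=\theta p$. For admissible $p$, a dyadic decomposition gives $\int_{\{d>\eps\}}p^2/d^2\le C/\eps$. Hence
\begin{align}\label{cut}
\|p-\check p\|\le C\eps^{1/2},\qquad\|\check p/d\|+\|\nabla\check p\|+\|d\,\nabla^2\check p\|\le C\eps^{-1/2}.
\end{align}
Part (iii) of the next lemma is the cancellation that avoids a logarithmic loss.

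\begin{lemma}\label{lem:prod}
Let $p$ and $q$ be admissible.
\begin{itemize}
\item[(i)] If $g\in L^{2+}$, then $\|g^\eps\check p\|\le C$, $\|g^\eps\check p\|_{L^2(\{d<2\eps\})}\le C\eps^{1/2}$, and
\[\int_\omega g^\eps\check q\,\partial_m\check p=\av g\int_\omega\check q\,\partial_m\check p+O(1).\]
\item[(ii)] If $g\in L^{1+}$, then $\int_\omega g^\eps\check p\check q=\av g\int_\omega pq+O(\eps)$.
\item[(iii)] Let $\nabla u,\nabla v$ be admissible and $\psi\in C^\infty(\R^2)$. Up to $O(1)$, the integral
\[I_{klm}(u,v)=\int_\omega\psi\,\theta\partial_ku\;\partial_m(\theta\partial_lv)\]
is symmetric in all three indices. Moreover, $I_{klm}(u,u)=O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cut}, both $\|\nabla(\check q\nabla\check p)\|_{L^1}$ and $\|\nabla^2(\check p\check q)\|_{L^1}$ are $O(1/\eps)$. So (i) and (ii) follow from Lemma~\ref{lem:osc}.

For (iii) we compute modulo $O(1)$. Since $\int|\nabla\theta||\nabla u||\nabla v|\le C$, we have $I_{klm}(u,v)\equiv I_{kml}(u,v)$. An integration by parts gives $I_{klm}(u,v)\equiv-I_{lkm}(v,u)$. Therefore $I_{klm}(u,v)\equiv-I_{lmk}(v,u)\equiv I_{mlk}(u,v)$, which proves the symmetry. For $u=v$ it follows that $I_{klm}\equiv-I_{lkm}\equiv-I_{klm}$.
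\end{proof}

For $u\in H_0^1(\omega)$ with admissible gradient $p=\nabla u$, define $u^\sharp=u+\eps\phi_k^\eps\check p_k\in H_0^1(\omega)$. Then $\|u^\sharp-u\|\le C\eps$ and
\begin{align}\label{gradsharp}
\nabla u^\sharp=\Phi_k^\eps\check p_k+\eps\phi_k^\eps\nabla\check p_k+(1-\theta)\nabla u .
\end{align}
The last two terms are $O(\eps^{1/2})$ in $L^2$. The field $R\nabla(\eps\sigma_k^\eps\check p_k)$ is divergence free. Hence, for $v\in H_0^1(\omega)$,
\begin{align}\label{res}
\Rcal_u(v):=\int_\omega(a^\eps\nabla u^\sharp-Q\nabla u)\cdot\nabla v=\int_\omega\bigl(\eps N_k^\eps\nabla\check p_k+(1-\theta)(a^\eps\mathbb I-Q)\nabla u\bigr)\cdot\nabla v .
\end{align}
In particular, $|\Rcal_u(v)|\le C\eps^{1/2}\|\nabla v\|$. We abbreviate $\Rcal=\Rcal_{w_H}$.

\begin{lemma}\label{lem:res}
One has $\Rcal(v)=O(\eps)$ in each of the following cases:
\begin{itemize}
\item[(i)] $v=U^\sharp$, where $U\in H_0^1(\omega)$ has an admissible gradient;
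\item[(ii)] $v=\eps\chi^\eps\theta\psi\,\partial_lw_H$, where $\chi$ is periodic, $\nabla\chi\in L^{2+}$ and $\psi\in C^\infty(\R^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), formulas \eqref{gradsharp} and \eqref{res} and Lemma~\ref{lem:prod}(i) give
\begin{align*}
\Rcal(v)=\eps\av{N_ke_m\cdot\Phi_l}\,I_{lkm}(U,w_H)+O(\eps),
\end{align*}
with weight $\psi=1$. This is $O(\eps)$ by Lemma~\ref{lem:prod}(iii) and \eqref{cubic}. In case (ii), $\nabla v$ equals $(\nabla\chi)^\eps\theta\psi\,\partial_lw_H$ up to $O(\eps^{1/2})$ in $L^2$. In the same way we obtain
\begin{align*}
\Rcal(v)=\eps\av{N_ke_m\cdot\nabla\chi}\,I_{lkm}(w_H,w_H)+O(\eps)=O(\eps).\qquad\qedhere
\end{align*}
\end{proof}

\subsubsection{Convergence of the ground state}

\begin{proposition}\label{prop:ground}
It holds that
\begin{align*}
|\mu_\eps-\mu_H|+\|w_\eps-w_H\|\le C\eps,\qquad\|w_\eps-w_H^\sharp\|_{H^1}\le C\eps^{1/2}.
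\end{align*}
Moreover, for bounded periodic $g$ and $\psi\in C^\infty(\R^2)$,
\begin{align}\label{quad}
\int_\omega\psi g^\eps\,\partial_iw_\eps\,\partial_jw_\eps=\av{g\Phi_{ki}\Phi_{lj}}\int_\omega\psi\,\partial_kw_H\,\partial_lw_H+O(\eps).
\end{align}
\end{proposition}

\begin{proof}
Let $W=w_H^\sharp$ and $z=w_\eps-W$.

\step{Step 1: Formula \eqref{quad} holds with $W$ in place of $w_\eps$.} Insert \eqref{gradsharp}. The product of the two leading terms gives the right-hand side of \eqref{quad} by Lemma~\ref{lem:prod}(ii). The product of a leading term with a second term is $O(\eps)$ by parts (i) and (iii) of that lemma. Its product with a third term is $O(\eps)$ by part (i). In the remaining products both factors are $O(\eps^{1/2})$ in $L^2$. In particular, $\int a^\eps|\nabla W|^2=\mu_H+O(\eps)$.

\step{Step 2: The energy estimate.} Write $W=\alpha w_\eps+y$ with $y\perp w_\eps$. Testing \eqref{res} with $y$ gives
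\begin{align*}
\int_\omega a^\eps|\nabla y|^2-\mu_Hy^2\le C\eps^{1/2}\|\nabla y\| .
\end{align*}
The second eigenvalue for $a^\eps$ converges to the second homogenized eigenvalue, which is larger than $\mu_H$. Hence $\|y\|_{H^1}\le C\eps^{1/2}$. From $\|W\|=1+O(\eps)$ and $\alpha\ge-C\eps$ we get $\alpha=1+O(\eps)$. Step~1 now yields $\mu_\eps=\mu_H+O(\eps)$, and we also have $\|z\|_{H^1}\le C\eps^{1/2}$. It follows that
\begin{align}\label{eqz}
\int_\omega a^\eps\nabla z\cdot\nabla v=\mu_H\int_\omega zv-\Rcal(v)+O(\eps\|v\|),\qquad v\in H_0^1(\omega),
\end{align}
and that $\int w_Hz=-\frac12\|w_\eps-w_H\|^2+O(\eps)=O(\eps)$.

\step{Step 3: Duality.} Let $L(v)=\int_\omega\Psi\nabla w_H\cdot\nabla v+fv$, where $\Psi$ is a fixed smooth matrix field and $\|f\|+\eps^{1/2}\|\nabla f\|\le1$. We claim that $L(z)=O(\eps)$. Let $U\in H_0^1(\omega)$, $U\perp w_H$, solve
\begin{align*}
\int_\omega Q\nabla U\cdot\nabla v-\mu_HUv=L(v)-L(w_H)\int_\omega w_Hv,\qquad v\in H_0^1(\omega).
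\end{align*}
Then $\|U\|_{H^1}\le C$, and $\nabla U$ is admissible by Lemma~\ref{lem:reg}. Taking $v=z$ and using \eqref{eqz} and Lemma~\ref{lem:res}(i), we find
\begin{align*}
L(z)=\int_\omega\bigl(a^\eps\nabla U^\sharp\cdot\nabla z-\mu_HUz\bigr)-\Rcal_U(z)+O(\eps)=-\Rcal(U^\sharp)+O(\eps)=O(\eps).
\end{align*}
The choice $\Psi=0$, $f=z/(\|z\|+\eps^{1/2}\|\nabla z\|)$ gives $\|z\|^2\le C\eps(\|z\|+\eps)$. Hence $\|w_\eps-w_H\|\le C\eps$.

\step{Step 4: Proof of \eqref{quad}.} By Steps~1 and~2, it suffices to show that $\int\psi g^\eps\partial_iW\partial_jz=O(\eps)$. Up to $O(\eps)$, this integral equals $\int\check q_k\,\mathbf g_k^\eps\cdot\nabla z$, where $q_k=\psi\partial_kw_H$ and $\mathbf g_k=g\Phi_{ki}e_j$. We decompose $\mathbf g_k=a\nabla\chi_k+\mathbf c_k+R\nabla\varsigma_k$ as in \eqref{helmholtz}.

The last part contributes $-\eps\int\varsigma_k^\eps R\nabla\check q_k\cdot\nabla z=O(\eps)$. The constant part contributes $\int q_k\mathbf c_k\cdot\nabla z+O(\eps)$, which is $O(\eps)$ by Step~3. The first part contributes $\int a^\eps\nabla v\cdot\nabla z+O(\eps)$ with $v=\eps\chi_k^\eps\check q_k$. Since $\|v\|\le C\eps$, this is $O(\eps)$ by \eqref{eqz} and Lemma~\ref{lem:res}(ii).
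\end{proof}

\subsubsection{The effective coefficients}
Define $\kappa\in\R^2$ and $T\ge0$ by
\begin{align*}
\kappa_k=\av{a\phi_k\,\Phi_i\cdot\Phi_j}\int_\omega\partial_iw_H\,\partial_jw_H,\qquad
T=\av{a\Phi_{ki}\Phi_{lj}}\int_\omega(Rx)_i(Rx)_j\,\partial_kw_H\,\partial_lw_H .
\end{align*}

\begin{proposition}\label{prop:moments}
For the coefficient $a^\eps$, the quantities in \eqref{moments} satisfy
\begin{align*}
|m_0-\bar a|+|m_1|+|m_2-T|+|B-\tfrac14Q|\le C\eps,\qquad|b-\eps\kappa|\le C\eps^2 .
\end{align*}
\end{proposition}

\begin{proof}
Write $w=w_\eps$ and $F_k=(a\Phi_k)^\eps$, so that $\diverg F_k=0$. The estimate for $m_0$ is Lemma~\ref{lem:osc}(b), and the one for $m_2$ is \eqref{quad}. For $u\in H_0^1(\omega)$ we have $\phi_k^\eps u\in H_0^1(\omega)$ by Lemma~\ref{lem:osc}(a). The equation $G(w,\eps\phi_k^\eps u)=0$ gives
\begin{align}\label{ell}
\ell_k(u)=\int_\omega uF_k\cdot\nabla w+\eps\int_\omega\phi_k^\eps\bigl(a^\eps\nabla w\cdot\nabla u-\mu_\eps wu\bigr).
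\end{align}
For $u=w$ the first integral vanishes and $\int\phi_k^\eps w^2=O(\eps)$. So \eqref{quad} with $g=a\phi_k$ yields the estimate for $b$. Next take $u=(Rx)_kw$ and sum over $k$. By Lemma~\ref{lem:osc}(b),
\begin{align*}
m_1=-\frac12\int_\omega w^2F_k\cdot\nabla(Rx)_k+O(\eps)=-\frac12Q_{km}R_{km}+O(\eps)=O(\eps),
\end{align*}
because $Q$ is symmetric and $R$ is antisymmetric.

It remains to treat $B$. Let $X_k=x_k+\eps\phi_k^\eps$, so that $a^\eps\nabla X_k=F_k$. Subtracting $G(w,X_ku)=0$, we obtain
\begin{align}\label{GX}
G(X_kw,u)=\int_\omega F_k\cdot(w\nabla u-u\nabla w)=-2\int_\omega uF_k\cdot\nabla w .
\end{align}
By \eqref{ell}, this equals $-2\ell_k(u)+O(\eps\|u\|_{H^1})$. In view of \eqref{gap}, the function $\hat w_k$ differs by $O(\eps)$ in $H^1$ from the component of $\frac12X_kw$ orthogonal to $w$. Thus the first equality in \eqref{GX} gives
\begin{align*}
4B_{kl}=G(X_kw,X_lw)+O(\eps)=\int_\omega F_k\cdot\Phi_l^\eps\,w^2+O(\eps).
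\end{align*}
Since $F_k\cdot\Phi_l^\eps=F_k\cdot e_l+\eps\diverg(\phi_l^\eps F_k)$, parts (a) and (b) of Lemma~\ref{lem:osc} show that the last integral is $Q_{kl}+O(\eps)$.
\end{proof}

\subsection{The main result}
For $\kk\in\R^2$ consider the Sturm--Liouville operator
\begin{align*}
\Scal(\kk)\varphi=-\bar a\varphi''+\Bigl(T\tau^2-\frac14Q\xi\cdot\xi+\kk\cdot\xi\Bigr)\varphi,\qquad\varphi\in H^2(I)\cap H_0^1(I),
\end{align*}
with normalized eigenpairs $(\eta^{(j)}(\kk),\varphi^{(j)}_\kk)$. Let $(\lambda^{(j)}_{\eps,\delta},v^{(j)}_{\eps,\delta})$ be the normalized eigenpairs of \eqref{energy} for the coefficient $a^\eps$. Put $J_H\varphi=w_H\varphi$, and recall that
\begin{align*}
b_\eps:=\int_\omega a^\eps w_\eps\nabla w_\eps=\eps\kappa+O(\eps^2).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\omega$ be a bounded connected Lipschitz domain, let $a$ be measurable and periodic with $\Lambda^{-1}\le a\le\Lambda$, and let $\xi$ and $\tau$ be bounded. For all sufficiently small $\eps$ and $\delta$, and for $0\le j\le\delta^{-1/2}$, the following holds.
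\begin{itemize}
\item[(i)] With $\kk=b_\eps/\delta$ and without any relation between $\eps$ and $\delta$,
\begin{align*}
\Bigl|\lambda^{(j)}_{\eps,\delta}-\frac{\mu_\eps}{\delta^2}-\eta^{(j)}(\kk)\Bigr|\le C\bigl(\eps+\rho(\delta)\bigr)\Bigl(1+\bigl|\eta^{(j)}(\kk)-\essinf_I\kk\cdot\xi\bigr|\Bigr).
\end{align*}
\item[(ii)] Let $\eps\le\gamma_0\delta$ with $\gamma_0$ fixed, and let $\kk=(\eps/\delta)\kappa$. Then
\begin{align*}
\Bigl|\lambda^{(j)}_{\eps,\delta}-\frac{\mu_\eps}{\delta^2}-\eta^{(j)}(\kk)\Bigr|\le C(j+1)^2\rho(\delta).
\end{align*}
For every sufficiently large fixed $E$,
\begin{align*}
\bigl\|(\Acal-\mu_\eps/\delta^2+E)^{-1}-J_H(\Scal(\kk)+E)^{-1}J_H^*\bigr\|\le C\rho(\delta).
\end{align*}
With a suitable choice of sign, $\|v^{(j)}_{\eps,\delta}-w_H\varphi^{(j)}_\kk\|\le C_j\,\rho(\delta)$.
\end{itemize}
In particular, if $\xi$ and $\tau$ have bounded variation, then \eqref{newformula} holds with $\eta^{(j)}=\eta^{(j)}(\kappa)$.
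\end{theorem}

\begin{proof}
By Proposition~\ref{prop:moments}, the form \eqref{formH} differs from the form of $\Scal(b_\eps/\delta)$ by $O(\eps)\|\varphi\|_{H^1}^2$. After subtracting $h_0/\delta$ and adding a large constant, both forms dominate $c\|\varphi\|_{H^1}^2$. By the min-max principle, the eigenvalues of the shifted forms have ratio $1+O(\eps)$. Together with Theorem~\ref{thm:reduction}, this proves (i).

In case (ii), $b_\eps/\delta=\kk+O(\delta)$ is bounded and $|\eta^{(j)}(\kk)|\le C(j+1)^2$. So the eigenvalue estimate follows from (i). The forms of $\Hcal$ and $\Scal(\kk)$ differ by $O(\delta)\|\varphi\|_{H^1}^2$, so their resolvents at $-E$ differ by $O(\delta)$. Also, $\|J-J_H\|\le C\eps$ by Proposition~\ref{prop:ground}. The resolvent estimate now follows from \eqref{resolvent}, applied with $E+h_0/\delta$ in place of $E$.

Each eigenvalue of $\Scal(\kk)$ is simple, and its distance from the others is bounded below for $\kk$ in a compact set. The corresponding spectral projections therefore differ by at most $C_j\rho$. Since $\beta^{1/2}=1+O(\delta)$, this gives the last estimate.
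\end{proof}

\begin{remark}
The first-order rate is optimal, already for smooth data. Take $a\equiv1$, $\tau=0$ and constant $\xi$, and put $\eta=\pi^2/l^2-|\xi|^2/4$. Substituting $\beta^{1/2}v$ and separating variables shows that $\lambda^{(0)}_{\eps,\delta}$ is the first Dirichlet eigenvalue of $-\delta^{-2}\Delta+\eta\beta^{-2}$ in $\omega$. Hence
\[\lambda^{(0)}_{\eps,\delta}=\mu/\delta^2+\eta+2\delta\eta\,\bar x\cdot\xi+O(\delta^2),\]
and the term of order $\delta$ is not zero in general.
\end{remark}

\subsection{Localization of eigenmodes}
The potential $\kk\cdot\xi$ disappears in the limit if $\eps\ll\delta$, and it dominates if $\eps\gg\delta$ and $\kappa\cdot\xi$ is not constant. The second case leads to the kind of localization found for non-oscillating coefficients in \cite[Section~4.3]{KM}.

\begin{corollary}\label{cor:loc}
Suppose that $\xi\in C^2([0,l];\R^2)$ and that $\kappa\cdot\xi$ attains its minimum only at $s_0\in I$, with $\kappa\cdot\xi''(s_0)>0$. If $\eps\to0$ and $\gamma=\eps/\delta\to\infty$, then for every $j$,
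\begin{align*}
\lambda^{(j)}_{\eps,\delta}=\frac{\mu_\eps}{\delta^2}+\frac{\min_I b_\eps\cdot\xi}{\delta}+\gamma^{1/2}\Bigl((2j+1)\sqrt{\bar a\,\kappa\cdot\xi''(s_0)/2}+o(1)\Bigr).
\end{align*}
Moreover, $\int_{Q_l}(s-s_\eps)^2|v^{(j)}_{\eps,\delta}|^2\le C_j\gamma^{-1/2}$, where $s_\eps\to s_0$ is the minimum point of $b_\eps\cdot\xi$.
\end{corollary}

\begin{proof}
We have $\eps^{-1}b_\eps\cdot\xi\to\kappa\cdot\xi$ in $C^2$. Hence $s_\eps\to s_0$, and $V=\delta^{-1}(b_\eps\cdot\xi-\min b_\eps\cdot\xi)\ge c\gamma(s-s_\eps)^2$. Substitute $s=s_\eps+\gamma^{-1/4}t$. Then $\gamma^{-1/2}V\ge ct^2$, and $\gamma^{-1/2}V\to\frac12\kappa\cdot\xi''(s_0)t^2$ locally uniformly. By the min-max principle, the eigenvalues of $\gamma^{-1/2}(\Scal(b_\eps/\delta)-h_0/\delta)$ converge to those of the harmonic oscillator $-\bar a\partial_t^2+\frac12\kappa\cdot\xi''(s_0)t^2$. The error in Theorem~\ref{thm:main}(i) is $o(\gamma^{1/2})$, which proves the expansion.

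By \eqref{coercive} with $E=E_0$, the eigenfunction $w_\eps\psi+z$ satisfies $\int_IV\psi^2+\delta^{-2}\|z\|^2\le C_j\gamma^{1/2}$. Since $\delta^2\gamma\le1$, the last claim follows.
\end{proof}

\begin{remark}
The vector $\kappa$ can be non-zero. Let $a=a(y_1)$ take three distinct values on the thirds of $(0,1)$. Then $\phi_2=0$ and $\phi_1'=Q_{11}/a-1$, so $\kappa_1=\av{a\phi_1}\int(\partial_2w_H)^2$. If $f_i$ and $g_i$ are the values of $\phi_1'$ and $a-\bar a$, then $\av{a\phi_1}=(f_1g_2-f_2g_1)/18$. This is not zero, because $1$, $a$ and $1/a$ are linearly independent.
\end{remark}

\section{The boundary layer in the cross section}\label{sec:layer}

By Theorem~\ref{thm:main}, for all bounded $\xi$ and $\tau$ and every $j$,
\begin{align}\label{threshold}
\eps^2\lambda^{(j)}_{\eps,\eps}=\mu_\eps+O(\eps^2).
\end{align}
Formula \eqref{KMformula} would therefore imply $\mu_\eps-\mu_H=O(\eps^2)$, even if its remainder were only $O(1)$.

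\subsection{The first-order shift}
Let $n$ be the outer unit normal of $\omega$, and define the cubic form $K(n)=\av{a\phi_k\Phi_{lm}}\,n_kn_ln_m$.

\begin{theorem}\label{thm:layer}
Let $\partial\omega$ be of class $C^3$, and suppose that for every $\nu\in\mathbb Z^2\setminus\{0\}$ the set of boundary points with $n$ parallel to $\nu$ has zero length. If $a$ is not constant, then
\begin{align}\label{liminf}
\liminf_{\eps\to0}\frac{\mu_\eps-\mu_H}{\eps}>-\int_{\partial\omega}K(n)(\partial_nw_H)^2 .
\end{align}
The right-hand side vanishes if $\omega$ or $a$ is symmetric about a point. In that case, for all bounded $\xi$ and $\tau$, every $j$ and all small $\eps$,
\begin{align*}
c/\eps\le\lambda^{(j)}_{\eps,\eps}-\mu_H/\eps^2\le C/\eps .
\end{align*}
\end{theorem}

\begin{proof}
Here $w_H\in C^2(\bar\omega)$, and $\partial_nw_H<0$ by Hopf's lemma. Put $W_0=w_H+\eps\phi_k^\eps\partial_kw_H$, without cut-off, and $z_0=W_0-w_\eps$. By Proposition~\ref{prop:ground}, $\|z_0\|\le C\eps$ and $\|\nabla z_0\|\le C\eps^{1/2}$.

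\step{Step 1: Equidistribution.} Let $\nu\in\mathbb Z^2\setminus\{0\}$. By assumption, the image of arc length under $x\mapsto\nu\cdot x$ is absolutely continuous. The Riemann--Lebesgue lemma gives
\begin{align}\label{RL}
\int_{\partial\omega}f\,e^{2\pi i\nu\cdot x/\eps}\to0\qquad\text{for }f\in C(\partial\omega).
\end{align}
We deduce that
\begin{align}\label{lattice}
\int_\omega(g^\eps-\av g)f=o(\eps)\qquad\text{for periodic }g\in L^1_{\rm loc}\text{ and }f\in C^1(\bar\omega).
\end{align}
For trigonometric polynomials, this follows from \eqref{RL} after one integration by parts. In general the integral is at most $C\eps\av{|g|}\|f\|_{C^1}$, as one sees by summing over the interior cells and the $O(1/\eps)$ boundary cells. So \eqref{lattice} follows by density.

\step{Step 2: An energy identity.} For $u,v\in H^1(\omega)$ let $G_H(u,v)=\int_\omega a^\eps\nabla u\cdot\nabla v-\mu_Huv$. Then
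\begin{align*}
\mu_\eps-\mu_H=G_H(w_\eps,w_\eps)=G_H(z_0,z_0)+2G_H(W_0,w_\eps)-G_H(W_0,W_0).
\end{align*}
For any $u \in C^2(\bar\omega)$ one has $2\partial_{km}u\,\partial_lu=\partial_k(\partial_mu\,\partial_lu)+\partial_m(\partial_ku\,\partial_lu)-\partial_l(\partial_ku\,\partial_mu)$. Therefore
\begin{align}\label{null}
2\int_\omega\partial_{km}w_H\,\partial_lw_H=\int_{\partial\omega}n_kn_mn_l\,(\partial_nw_H)^2 .
\end{align}
The computation \eqref{res} remains valid with $\theta\equiv1$, and $\nabla w_\eps-\Phi_l^\eps\partial_lw_H\to0$ in $L^2$. By \eqref{null} and \eqref{cubic},
\begin{align*}
G_H(W_0,w_\eps)=\eps\av{N_ke_m\cdot\Phi_l}\int_\omega\partial_{km}w_H\,\partial_lw_H+o(\eps)=o(\eps).
\end{align*}
Next, $\|W_0\|^2=1+o(\eps)$ and $\nabla W_0=\Phi_l^\eps\partial_lw_H+\eps\phi_k^\eps\nabla\partial_kw_H$. Applying \eqref{lattice} with $g=a\Phi_k\cdot\Phi_l$, we get
\begin{align*}
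G_H(W_0,W_0)=2\eps\av{a\phi_k\Phi_{lm}}\int_\omega\partial_{km}w_H\,\partial_lw_H+o(\eps).
\end{align*}
Altogether,
\begin{align}\label{identity}
\mu_\eps-\mu_H=\int_\omega a^\eps|\nabla z_0|^2-\eps\int_{\partial\omega}K(n)(\partial_nw_H)^2+o(\eps).
\end{align}

\step{Step 3: The energy of the layer is at least $c\eps$.} If $\phi=(\phi_1,\phi_2)$ vanished, the cell problems would give $\nabla a=0$. Hence some Fourier coefficient $\hat\phi(\nu)\in\mathbb C^2$ with $\nu\ne0$ is non-zero. The normal $n$ takes every direction, so there is a smooth complex-valued $\psi$ with
\begin{align*}
c_0:=\int_{\partial\omega}\psi\,(n\cdot R\nu)\,(\hat\phi(\nu)\cdot n)\,\partial_nw_H\ne0 .
\end{align*}
The function $\zeta=\eps(1-\theta)\psi e^{-2\pi i\nu\cdot x/\eps}$ satisfies $\|\nabla\zeta\|\le C\eps^{1/2}$. On $\partial\omega$ we have $z_0=\eps(\phi^\eps\cdot n)\partial_nw_H$, and $\phi$ is a uniform limit of trigonometric polynomials. So \eqref{RL} gives
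\begin{align*}
\int_\omega\nabla z_0\cdot R\nabla\zeta=\int_{\partial\omega}z_0\,n\cdot R\nabla\zeta=-2\pi i\,c_0\,\eps+o(\eps).
\end{align*}
Thus $\|\nabla z_0\|^2\ge c\eps$, and \eqref{liminf} follows from \eqref{identity}.

\step{Step 4: Symmetry.} If $\omega$ is symmetric about a point, then $(\partial_nw_H)^2$ is even and $K(n)$ is odd under this symmetry. If $a$ is even about a point, then $\phi_k$ is odd and $\Phi_l$ is even about it, so $K=0$. In both cases the integral in \eqref{liminf} vanishes. The final claim follows from \eqref{threshold} and Proposition~\ref{prop:ground}.
\end{proof}

\begin{remark}
A disc, a smooth non-constant $a$ and $\xi=0$, $\tau=0$ satisfy all hypotheses of \cite[Theorem~3.6]{KM}. The gap there is in Step~3 of the proof of \cite[Lemma~3.2]{KM}. That step treats the two-scale approximation $w_\eps^*$ as an element of $H_0^1(\omega)$, although its boundary values are of order $\eps$.

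Replacing $a(y)$ by $a(-y)$ preserves $Q$ and changes the sign of $K$. So for any $\omega$ as in Theorem~\ref{thm:layer}, symmetric or not, \eqref{KMformula} fails for at least one of these two coefficients, unless they are constant.
\end{remark}

\subsection{Absence of an expansion in powers of $\eps$}
Suppose that $\lambda^{(j)}_{\eps,\eps}$ is a finite linear combination of real powers of $\eps$, up to $O(1)$. Since $\eps^2\lambda^{(j)}_{\eps,\eps}=\mu_H+O(\eps)$, we then have
\begin{align}\label{lip}
\eps^2\lambda^{(j)}_{\eps,\eps}=P(\eps)+O(\eps^2)\quad\text{with a function $P$ that is Lipschitz near $0$.}
\end{align}
Flat sides with rational normals are a known obstruction to such expansions \cite{SV,MV}. We show that \eqref{lip} also fails for the disc.

\begin{theorem}\label{thm:noexp}
Let $\omega$ be the unit disc and $a(y)=1+t\cos(2\pi y_1)$ with $0<t<1$. For all $t$ outside a set of density zero at $t=0$, there are no $j$ and no bounded $\xi$, $\tau$ for which \eqref{lip} holds.
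\end{theorem}

\begin{proof}
Write $\mu_\eps(t)$ for $\mu_\eps$, and put $f_m(t)=\mu_{1/m}(t)-\mu_{1/(m+1/2)}(t)$ for $m\in\mathbb N$. By \eqref{threshold}, property \eqref{lip} implies that $t$ belongs to
\begin{align*}
\mathcal T=\bigl\{t\in(0,1):\ \sup\nolimits_m m^2|f_m(t)|<\infty\bigr\}.
\end{align*}
We prove that $\mathcal T$ has density zero at $0$.

\step{Step 1: The derivative at $t=0$.} The form $\int\cos(2\pi x_1/\eps)|\nabla u|^2$ is bounded by the Dirichlet integral, uniformly in $\eps$. By analytic perturbation theory \cite[Chapter~VII, \S4]{Kato}, there are $r,M>0$, independent of $\eps$, such that $\mu_\eps(t)$ is holomorphic and bounded by $M$ for $|t|\le r$.

Let $w$ be the Dirichlet ground state of $-\Delta$ in the disc. The function $g=|\nabla w|^2$ is smooth and radial, and $g(1)>0$. With $\lambda=2\pi/\eps$, two integrations by parts and the asymptotics of the Bessel function $J_1$ give
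\begin{align*}
\mu_\eps'(0)&=2\pi\int_0^1g(\varrho)J_0(\lambda\varrho)\,\varrho\,d\varrho=2\pi g(1)\frac{J_1(\lambda)}{\lambda}+O(\lambda^{-2})\\
&=2\sqrt{2\pi}\,g(1)\,\lambda^{-3/2}\cos(\lambda-3\pi/4)+O(\lambda^{-2}).
\end{align*}
The cosine equals $-1/\sqrt2$ at $\lambda=2\pi m$ and $1/\sqrt2$ at $\lambda=2\pi m+\pi$. Hence $|f_m'(0)|\ge cm^{-3/2}$ for large $m$.

\step{Step 2: Polynomial approximation.} We use the inequalities of Remez and Markov \cite[Section~5.1]{BE}. For a real polynomial $p$ of degree at most $N$ and a measurable set $S\subset[0,t_0]$ of positive measure, they state that
\begin{align*}
\max_{[0,t_0]}|p|\le(4t_0/|S|)^N\sup_S|p|,\qquad|p'(0)|\le\frac{2N^2}{t_0}\max_{[0,t_0]}|p| .
\end{align*}
Fix $\vartheta\in(0,1)$, put $L=4/\vartheta$, and let $t_0\le rL^{-10}$. Suppose that $|\mathcal T\cap(0,t_0)|>\vartheta t_0$. Then there are a set $S\subset(0,t_0)$ with $|S|\ge\vartheta t_0$ and a constant $C$ such that $|f_m|\le Cm^{-2}$ on $S$ for all $m$.

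Let $N\ge1$ be minimal with $L^{-10N}\le m^{-2}$, so that $L^N\le Lm^{1/5}$. By Cauchy's estimates, the Taylor polynomial $p$ of $f_m$ of degree $N$ satisfies $|f_m-p|\le4Mm^{-2}$ on $[0,t_0]$. Therefore
\begin{align*}
|f_m'(0)|=|p'(0)|\le CN^2L^Nm^{-2}\le C(\log m)^2m^{-9/5}
\end{align*}
for large $m$. This contradicts Step~1.
\end{proof}

\appendix

\section{Regularity in Lipschitz domains}\label{app:reg}

We prove Lemma~\ref{lem:reg}. After a linear change of variables we may assume $Q=\mathbb I$. Let $u^*$ denote the non-tangential maximal function of $u$, so that $\int_{\{d<t\}}|u|^2\le Ct\|u^*\|^2_{L^2(\partial\omega)}$. We use two classical results.
\begin{itemize}
\item[(A)] If $u\in H^1(\omega)$ is harmonic and has a trace in $H^1(\partial\omega)$, then $\|(\nabla u)^*\|_{L^2(\partial\omega)}\le C\|u\|_{H^1(\partial\omega)}$ and $\partial_nu\in L^2(\partial\omega)$ \cite{JK,Verchota}.
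\item[(B)] Let $k$ be smooth on $\R^2\setminus\{0\}$, odd and homogeneous of degree $-1$, and let $g\in L^2(\partial\omega)$. Then the function $x\mapsto\int_{\partial\omega}k(x-\cdot)\,g$ has a non-tangential maximal function in $L^2(\partial\omega)$ \cite{CMM,Verchota}.
\end{itemize}
Subtracting a Newtonian potential, which lies in $H^2_{\rm loc}(\R^2)$, we deduce from (A) that for $u\in H^1(\omega)$,
\begin{align}\label{layerest}
\int_{\{d<t\}}|\nabla u|^2\le Ct\bigl(\|\Delta u\|^2+\|u\|^2_{H^1(\partial\omega)}\bigr),
\end{align}
and that $\partial_nu\in L^2(\partial\omega)$ if the right-hand side is finite. This applies to $w_H$.

Extend $w_H$ by zero, and let $Z=\Gamma*\Delta w_H$ with $\Gamma(x)=\frac1{8\pi}|x|^2(\log|x|-1)$. Then $\Delta Z=w_H$, so $Z\in H^3_{\rm loc}(\R^2)$. The distribution $\Delta w_H$ is the sum of the bounded function $-\mu_Hw_H$ and the $L^2$-density $-\partial_nw_H$ on $\partial\omega$. Hence $\nabla^2Z$ is bounded in $\omega$. Since $\nabla^3\Gamma$ is odd and homogeneous of degree $-1$, (B) gives $(\nabla^3Z)^*\in L^2(\partial\omega)$.

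Thus $U_0=\Psi_{jk}\partial_{jk}Z$ satisfies $(\nabla U_0)^*\in L^2(\partial\omega)$. In particular, its restrictions to inward translates of the local boundary graphs are bounded in $H^1$, so its trace lies in $H^1(\partial\omega)$. Moreover, $\Delta U_0-\Psi_{jk}\partial_{jk}w_H\in L^2(\omega)$, so that $\|\Delta(U-U_0)\|\le C$. Applying \eqref{layerest} to $U-U_0$ yields $\int_{\{d<t\}}|\nabla U|^2\le Ct$.

Finally, summing the interior $H^3$-estimate over a Whitney covering gives
\begin{align*}
\int_{\{d>\eps\}}|\nabla^2u|^2+d^2|\nabla^3u|^2\le C\int_{\{d>\eps/4\}}d^{-2}|\nabla u|^2+|\Delta u|^2+d^2|\nabla\Delta u|^2 .
\end{align*}
For $u=w_H$, the right-hand side is $O(1/\eps)$ by \eqref{layerest} and a dyadic decomposition. Using this bound with $\eps/4$ in place of $\eps$, together with the assumption on $F$, we obtain the same for $u=U$. \qed

\section{Comparison with the formal coefficients}

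The potential of \cite[Section~3.3]{KM} is $q_H+q_\xi+q_\tau$, where $q_H$ is a constant. It is expressed there through tensors $P$, $S$, $T$ and an auxiliary function $\bar w$. Put $M_{kij}=\av{a\phi_k\Phi_{ij}}$ and $K_{ijk}=\av{a\phi_k\Phi_i\cdot\Phi_j}$. For periodic $u$ one has $\av{a\partial_ju}=-\av{a\nabla\phi_j\cdot\nabla u}$. Testing the higher cell problems of \cite{KM} with the correctors therefore gives
\begin{align*}
P_{ijk}=\av{a(\phi_i\partial_j\phi_k-\phi_k\partial_j\phi_i)},\qquad S_{ijk}=M_{jik}+M_{kij}-M_{ikj},\qquad T_{ijkl}=\av{a\Phi_{ij}\Phi_{lk}} .
\end{align*}
The tensor $P$ is antisymmetric in $i$ and $k$, so $\bar w=0$. From $\av{a\Phi_i\cdot\nabla(\phi_j\phi_k)}=0$ we get $K_{ijk}+K_{ikj}=M_{kij}+M_{jik}$, and hence $S_{ijk}+S_{jik}=2K_{ijk}$. It follows that
\[q_\xi=-\tfrac14Q\xi\cdot\xi+\kappa\cdot\xi .\]
Furthermore, $q_\tau=T\tau^2$, provided $T_{ijkl}$ is contracted with $\partial_iw_H\,(Rx)_j(Rx)_k\,\partial_lw_H$. This is the pairing used in the equation for $\bar w_{21}$ in \cite{KM}; in the displayed formula for $q_\tau$ there, the indices $i$ and $j$ are interchanged. With this reading, $\eta_P^{(j)}=\eta^{(j)}(\kappa)+q_H$.

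\begin{thebibliography}{99}

\bibitem{BE} Borwein, P. and Erd\'elyi, T., \textit{Polynomials and polynomial inequalities}, Springer, New York (1995).

\bibitem{BMT} Bouchitt\'e, G., Mascarenhas, M.~L. and Trabucho, L., On the curvature and torsion effects in one dimensional waveguides, \textit{ESAIM Control Optim. Calc. Var.} \textbf{13} (2007), pp. 793--808.

\bibitem{CMM} Coifman, R.~R., McIntosh, A. and Meyer, Y., L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, \textit{Ann. of Math.} \textbf{116} (1982), pp. 361--387.

\bibitem{DE} Duclos, P. and Exner, P., Curvature-induced bound states in quantum waveguides in two and three dimensions, \textit{Rev. Math. Phys.} \textbf{7} (1995), pp. 73--102.

\bibitem{FMP} Ferreira, R., Mascarenhas, M.~L. and Piatnitski, A., Spectral analysis in thin tubes with axial heterogeneities, \textit{Portugal. Math.} \textbf{72} (2015), pp. 247--266.

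\bibitem{FS} Friedlander, L. and Solomyak, M., On the spectrum of the Dirichlet Laplacian in a narrow strip, \textit{Israel J. Math.} \textbf{170} (2009), pp. 337--354.

\bibitem{JK} Jerison, D. and Kenig, C.~E., The Neumann problem on Lipschitz domains, \textit{Bull. Amer. Math. Soc.} \textbf{4} (1981), pp. 203--207.

\bibitem{JKO} Jikov, V.~V., Kozlov, S.~M. and Ole\u{\i}nik, O.~A., \textit{Homogenization of differential operators and integral functionals}, Springer, Berlin (1994).

\bibitem{Kato} Kato, T., \textit{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin (1976).

\bibitem{KLS} Kenig, C.~E., Lin, F. and Shen, Z., Convergence rates in $L^2$ for elliptic homogenization problems, \textit{Arch. Ration. Mech. Anal.} \textbf{203} (2012), pp. 1009--1036.

\bibitem{KM} Kreisbeck, C. and Mascarenhas, L., Asymptotic spectral analysis in semiconductor nanowire heterostructures, \textit{Appl. Anal.} \textbf{94} (2015), pp. 1153--1191; arXiv:1309.3831.

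\bibitem{KS} Krej\v{c}i\v{r}\'{\i}k, D. and \v{S}ediv\'akov\'a, H., The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions, \textit{Rev. Math. Phys.} \textbf{24} (2012), 1250018.

\bibitem{Meyers} Meyers, N.~G., An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \textit{Ann. Scuola Norm. Sup. Pisa} \textbf{17} (1963), pp. 189--206.

\bibitem{Moskow} Moskow, S., A cell problem for the boundary density and approximation of boundary correctors in homogenization theory, arXiv:2610.17026 (2026).

\bibitem{MV} Moskow, S. and Vogelius, M., First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{127} (1997), pp. 1263--1299.

\bibitem{Prange} Prange, C., First-order expansion for the Dirichlet eigenvalues of an elliptic system with oscillating coefficients, \textit{Asymptot. Anal.} \textbf{83} (2013), pp. 207--235.

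\bibitem{SV} Santosa, F. and Vogelius, M., First-order corrections to the homogenized eigenvalues of a periodic composite medium, \textit{SIAM J. Appl. Math.} \textbf{53} (1993), pp. 1636--1668.

\bibitem{Shen} Shen, Z., \textit{Periodic homogenization of elliptic systems}, Birkh\"auser, Cham (2018).

\bibitem{Verchota} Verchota, G., Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \textit{J. Funct. Anal.} \textbf{59} (1984), pp. 572--611.

\bibitem{Zhuge} Zhuge, J., First-order expansions for eigenvalues and eigenfunctions in periodic homogenization, arXiv:1804.10739 (2018).

\end{thebibliography}
\end{document}
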